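\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\title[A short proof of hyperbolicity on spherical varieties]{A short proof of the algebraic hyperbolicity of adjoint linear systems on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32Q45, 14J70, 14M27}
\keywords{algebraic hyperbolicity, adjoint linear system, spherical variety, base point free pencil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\DeclareMathOperator{\rk}{rk}

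\begin{document}

\begin{abstract}
Kwon and Seo proved the hyperbolicity conjecture of Moraga and Yeong for smooth projective spherical varieties whose orbit closures are smooth.
We give a short proof of their theorem, with the same genus bound and with no hypothesis on orbit closures.
It consists of two estimates for the degree of one vector bundle on a curve.
Spherical geometry enters only through the classical fact that nef line bundles are globally generated.
The argument therefore proves the conjecture for every smooth projective variety with a globally generated polarization.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an uncountable algebraically closed field of characteristic $0$.
Following Demailly \cite{Demailly97}, a projective variety over $k$ is called algebraically hyperbolic if, for the curves on it, the number $2g-2$ is bounded below by a fixed positive multiple of the degree, where $g$ is the geometric genus (Definition~\ref{defn:hyp}).

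Clemens \cite{Clemens86} showed that a very general hypersurface of degree at least $2n$ in $\PP^{n}$ has this property, and Ein \cite{Ein88, Ein91} extended the method to other ambient varieties.
Coskun and Riedl \cite{CR23} later developed a version of it for varieties on which a group acts with a dense orbit.
For adjoint linear systems, Moraga and Yeong proposed the following bound and established it for smooth toric varieties.

\begin{conj}[{\cite{MY24}}] \label{conj}
If $A$ is an ample line bundle on a smooth projective variety $X$ of dimension $n \ge 2$ and $m \ge 3n+1$, then a very general member of $|\omega_{X} \otimes A^{\otimes m}|$ is algebraically hyperbolic.
\end{conj}

Kwon and Seo \cite[Theorem~1.2]{KS25} proved Conjecture~\ref{conj} for spherical varieties with smooth orbit closures.
Ito, Moraga, Raychaudhury and Yeong \cite{IMRY25} obtained further cases under positivity assumptions on the tangent bundle, for instance when $n \ge 3$, $X$ is regular, $T_{X}$ is nef and $A$ is very ample.

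The purpose of this note is to give a simple proof of the theorem of Kwon and Seo.
The assumption on orbit closures turns out to be unnecessary.

\begin{thm} \label{thm:conj}
Conjecture~\ref{conj} is true for every smooth projective spherical variety.
\end{thm}

Kwon and Seo derive their theorem from a stronger one \cite[Theorem~1.4]{KS25}.
We recover that result as well, with no smoothness assumption on the variety or on its orbit closures.

\begin{thm} \label{thm:spherical}
On a projective spherical variety $X$ of dimension $n \ge 2$, let $N$ be a nef line bundle and $A$ an ample line bundle.
If $m \ge 2n$, then a very general member of $|N \otimes A^{\otimes m}|$ is algebraically hyperbolic.
\end{thm}

Both theorems are consequences of the following genus bound, in which no group appears.
The constant is the one found in \cite{KS25}.

\begin{thm} \label{thm:bound}
Let $X$ be a projective variety of dimension $n \ge 2$, and let $N$ and $A$ be globally generated line bundles on $X$ with $A$ ample.
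Let $m \ge 1$, and let $S \in |N \otimes A^{\otimes m}|$ be very general.
Then every nonconstant morphism $f : C \to S$ from a smooth projective curve satisfies
\[
    2g(C)-2 \ge (m-2n+1) \deg f^{*}A.
\]
\end{thm}

\begin{coro} \label{coro:free}
Conjecture~\ref{conj} is true whenever $A$ is globally generated.
\end{coro}

Put $L := N \otimes A^{\otimes m}$, and let $M_{L}$ be the kernel of the evaluation map $H^{0}(X,L) \otimes \Ocal_{X} \to L$.
The main step in \cite{KS25} is to show that $M_{L} \otimes A$ is nef.
This uses Brion's classification of Borel-invariant curves, Frobenius splitting together with reduction modulo $p$, and a Nakai criterion for equivariant vector bundles.
The method of Coskun and Riedl is then applied to each orbit closure.

Our proof uses none of these steps.
A curve on a very general $S$ moves with $S$.
In the total space of such a family, consider along one fiber the bundle $K$ of tangent vectors that do not move the image point in $X$.
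A finite projection from the subvariety swept out by the family to a projective space bounds $\deg K$ from below.
A base point free pencil of sections of $A$ on the curve bounds $\deg K$ from above (Lemma~\ref{lem:pencil}).
Comparing the two bounds gives Theorem~\ref{thm:bound}.

Several ingredients of this argument are classical.
Differentiating the equation of the hypersurface along a family of curves is the method of Clemens and Ein.
As noted in the introduction of \cite{IMRY25}, Ein's argument already gives hyperbolicity for $m \ge 2n$ when $X$ is smooth, $A$ is ample and globally generated, and $N$ is trivial.
The treatment of that case closest to ours is due to Chiantini, Lopez and Ran \cite[\S1]{CLR01}.
They work with products of sections having some fixed factors, and they point out that one may replace $X$ by a desingularization of the subvariety swept out.
The exact sequence in Lemma~\ref{lem:pencil} is a form of Castelnuovo's base point free pencil trick.
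What we add is the observation that one pencil of sections of $A$ and one section of $N$ already give the required estimate, so that nothing has to be known about the positivity of $M_{L}$.
The finite projection then takes the place of desingularization and adjunction.

The note has two further sections.
Section~\ref{sec:gg} recalls two standard facts on global generation and proves the upper bound for $\deg K$.
Section~\ref{sec:hyp} constructs the families of curves and proves the results stated above.

\subsection*{Conventions}
Varieties are integral and defined over $k$, and points are closed points.
In particular, smooth projective curves are connected.
A property holds for a \emph{very general} point of a variety if it holds outside a countable union of proper closed subsets.

\section{Globally generated line bundles} \label{sec:gg}

In this section we collect what is needed about line bundles.
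The facts in Section~\ref{subsec:pre} serve only to check the hypotheses of Theorem~\ref{thm:bound} in its applications, and play no role in its proof.

\subsection{Preliminaries} \label{subsec:pre}

A \emph{spherical variety} is a normal variety with an action of a connected reductive group under which some Borel subgroup has a dense orbit.
We use one property of such varieties, which is also taken as known in \cite{KS25}.

\begin{thm}[{Brion \cite{Brion89}; see \cite[\S3.2]{Perrin14}}] \label{thm:Brion}
Every nef line bundle on a projective spherical variety is globally generated.
\end{thm}

\begin{lemma}[{cf. \cite[Example~1.8.23]{Laz04}}] \label{lem:adjoint}
If $A$ is an ample and globally generated line bundle on a smooth projective variety $X$ of dimension $n$, then $\omega_{X} \otimes A^{\otimes (n+1)}$ is globally generated.
\end{lemma}

\begin{proof}
By Mumford's theorem \cite[Theorem~1.8.5]{Laz04}, a coherent sheaf $\mathcal{F}$ is globally generated if $H^{i}(X, \mathcal{F} \otimes A^{\otimes (-i)}) = 0$ for $1 \le i \le n$.
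For $\mathcal{F} = \omega_{X} \otimes A^{\otimes (n+1)}$, this condition holds by Kodaira vanishing.
\end{proof}

\subsection{Subsheaves of kernel bundles} \label{subsec:pencil}

\begin{notation} \label{notation}
Let $X$, $n$, $N$, $A$ and $m$ be as in Theorem~\ref{thm:bound}.
We write $L := N \otimes A^{\otimes m}$ and $V := H^{0}(X,L)$.
\end{notation}

On a smooth projective curve, a coherent subsheaf of a vector bundle is locally free, and if it has full rank, its degree is at most that of the bundle.
Consequently, \emph{a coherent subsheaf of a trivial bundle has degree at most $0$}, since a suitable coordinate projection embeds it in a trivial bundle of its own rank.

\begin{lemma} \label{lem:pencil}
In Notation~\ref{notation}, let $f : C \to X$ be a morphism from a smooth projective curve with $e := \deg f^{*}A > 0$.
Let $E \to V$ be a surjection of finite-dimensional vector spaces, and let $K$ be a coherent subsheaf of the kernel of the induced evaluation map $E \otimes \Ocal_{C} \to f^{*}L$.
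If $r := \dim E - \rk K$, then
\[
    \deg K \le -(m+1-r)\,e.
\]
\end{lemma}

\begin{proof}
By global generation, we can choose $t \in H^{0}(X,N)$ with $f^{*}t \ne 0$, and $a, b \in H^{0}(X,A)$ such that $f^{*}a$ and $f^{*}b$ have no common zero.
The latter define a morphism $\psi : C \to \PP^{1}$ with $\psi^{*}\Ocal_{\PP^{1}}(1) \simeq f^{*}A$, which is surjective because $e > 0$.
Hence the $m+1$ sections
\[
    t\,a^{m},\quad t\,a^{m-1}b,\quad \dots,\quad t\,b^{m} \ \in V
\]
are linearly independent.
Lift them to $E$, and let $W \subset E$ be the span of the lifts.

On $\PP^{1}$, the monomials of degree $m$ and the linear relations between consecutive ones give an exact sequence of vector bundles
\[
    0 \longrightarrow \Ocal_{\PP^{1}}(-1)^{\oplus m} \longrightarrow \Ocal_{\PP^{1}}^{\oplus (m+1)} \longrightarrow \Ocal_{\PP^{1}}(m) \longrightarrow 0.
\]
The evaluation map $W \otimes \Ocal_{C} \to f^{*}L$ is the pullback by $\psi$ of the surjection in this sequence, followed by multiplication by $f^{*}t$.
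As this multiplication is an injective map of sheaves, the kernel of $W \otimes \Ocal_{C} \to f^{*}L$ is isomorphic to $(f^{*}A^{-1})^{\oplus m}$.

Thus, for $K' := K \cap (W \otimes \Ocal_{C})$, we have injections into trivial bundles
\[
    K' \otimes f^{*}A \hookrightarrow \Ocal_{C}^{\oplus m}, \qquad K/K' \hookrightarrow (E/W) \otimes \Ocal_{C}.
\]
The first gives $\deg K' \le -e \rk K'$.
The second gives $\deg K \le \deg K'$, and also $\rk K' \ge \rk K - \dim (E/W) = m+1-r$.
These three inequalities prove the lemma.
\end{proof}

\begin{rmk}
For $E = V$, nefness of $M_{L} \otimes A$ would give the stronger estimate $\deg K \le -(m+1-r)e - \deg f^{*}N$.
The term $\deg f^{*}N$ is discarded in the genus bound of \cite{KS25}, which explains why Lemma~\ref{lem:pencil} leads to the same constant.
\end{rmk}

\section{Hyperbolicity of very general hypersurfaces} \label{sec:hyp}

We now put a given curve into a family and apply Lemma~\ref{lem:pencil} to a general fiber.
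Notation~\ref{notation} remains in force until the end of the proof of Theorem~\ref{thm:bound}.

\subsection{Setup} \label{subsec:setup}

\begin{defn} \label{defn:hyp}
A projective scheme $S$ over $k$ is \emph{algebraically hyperbolic} if, for some ample line bundle $H$ on $S$ and some $\epsilon > 0$, the inequality $2g(C)-2 \ge \epsilon \deg f^{*}H$ holds for all nonconstant morphisms $f : C \to S$ from smooth projective curves.
\end{defn}

The next lemma is the usual countability argument.

\begin{lemma} \label{lem:family}
Let $S \in |L|$ be very general.
For every morphism $f : C \to S$ from a smooth projective curve, there exist
\begin{itemize}
    \item a smooth projective morphism $p : \Ccal \to U$ of smooth varieties whose fibers are connected curves,
    \item a morphism $F : \Ccal \to X$ whose restriction to one fiber of $p$ is $f$, and
    \item a dominant morphism $\sigma : U \to V$,
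\end{itemize}
such that for every $y \in \Ccal$, the section $\sigma(p(y))$ vanishes at $F(y)$.
\end{lemma}

\begin{proof}
Let $\Hcal$ be the open subscheme of the Hilbert scheme of $\PP^{3} \times X$ that parametrizes smooth connected curves.
It is a countable union of quasi-projective schemes.
The set
\[
    I := \{ (\Gamma, S') \in \Hcal \times |L| : \Gamma \subset \PP^{3} \times S' \}
\]
is closed, because its complement is the image of an open subset of the universal curve over $\Hcal \times |L|$ under a flat morphism.
Write $I$ as a countable union of smooth locally closed subvarieties $I_{j}$.
We take $S$ outside the closures of the images of those $I_{j}$ that do not dominate $|L|$.

Given $f : C \to S$, choose an embedding $\iota : C \hookrightarrow \PP^{3}$, and let $\Gamma \simeq C$ be the image of $(\iota, f)$.
Then $(\Gamma, S)$ lies in some $I_{j}$, and this $I_{j}$ dominates $|L|$ by the choice of $S$.
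Let $U := I_{j} \times_{|L|} (V \setminus \{0\})$, a $\mathbb{G}_{m}$-bundle over $I_{j}$, and let $\sigma$ be its projection to $V$.
For $\Ccal$ we take the pullback of the universal curve to $U$, and for $F$ its projection to $X$.
\end{proof}

\subsection{Proofs of the main theorems} \label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Put $g := g(C)$ and $e := \deg f^{*}A > 0$, and take $p$, $F$ and $\sigma$ as in Lemma~\ref{lem:family}.
Since $U$ is connected, every fiber of $p$ has genus $g$ and has degree $e$ with respect to $F^{*}A$.

Let $Z \subset X$ be the closure of $F(\Ccal)$, a variety of dimension $d$ with $1 \le d \le n$.
Choose $d+1$ sections of $A$ with no common zero on $Z$.
They define a morphism $\phi : Z \to \PP^{d}$ with $\phi^{*}\Ocal_{\PP^{d}}(1) \simeq A|_{Z}$.
As $A$ is ample, $\phi$ is finite, hence surjective.
Therefore
\[
    h := \phi \circ F : \Ccal \longrightarrow \PP^{d}
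\]
is dominant.
By generic smoothness, there is a dense open subset $\Ccal^{\circ} \subset \Ccal$ on which $h$ is smooth and which $F$ maps into the \'etale locus of $\phi$.
Again by generic smoothness, we can choose $u \in p(\Ccal^{\circ})$ such that $d\sigma_{u} : E := T_{u}U \to V$ is surjective.
Write $C_{u} := p^{-1}(u)$ and $T := T_{\Ccal}|_{C_{u}}$, so that there is an exact sequence
\begin{equation} \label{eq:tangent}
    0 \longrightarrow T_{C_{u}} \longrightarrow T \xrightarrow{\ dp\ } E \otimes \Ocal_{C_{u}} \longrightarrow 0.
\end{equation}
We estimate in two ways the degree of the vector bundle
\[
    K := \ker \bigl( dh : T \longrightarrow h^{*}T_{\PP^{d}}|_{C_{u}} \bigr).
\]

\smallskip
\noindent\emph{Lower bound.}
By \eqref{eq:tangent}, $T$ has rank $\dim E + 1$ and degree $2-2g$.
The bundle $h^{*}T_{\PP^{d}}|_{C_{u}}$ has rank $d$ and degree $(d+1)e$.
Since $C_{u}$ meets $\Ccal^{\circ}$, its subsheaf $T/K$ has full rank.
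Hence
\begin{equation} \label{eq:lower}
    \rk K = \dim E - (d-1), \qquad \deg K \ge 2-2g-(d+1)e.
\end{equation}

\smallskip
\noindent\emph{Upper bound.}
The morphism $h|_{C_{u}}$ is nonconstant, so in characteristic $0$ its differential is nonzero.
Thus $K \cap T_{C_{u}} = 0$, and $dp$ identifies $K$ with a subsheaf of $E \otimes \Ocal_{C_{u}}$.
We claim that the composition
\begin{equation} \label{eq:composition}
    K \xrightarrow{\ dp\ } E \otimes \Ocal_{C_{u}} \xrightarrow{\ d\sigma_{u}\ } V \otimes \Ocal_{C_{u}} \longrightarrow F^{*}L|_{C_{u}}
\end{equation}
is zero.
It is enough to check this on the fiber of $K$ at each point $y$ of the dense open subset $C_{u} \cap \Ccal^{\circ}$ of $C_{u}$.
A vector $\xi$ in that fiber satisfies $dh(\xi) = 0$, and so $dF(\xi) = 0$ because $\phi$ is \'etale at $F(y)$.
Fix a basis $(s_{i})$ of $V$, and write $\sigma = \sum_{i} \sigma_{i} s_{i}$ with $\sigma_{i} \in \Ocal(U)$.
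After trivializing $L$ near $F(y)$, we regard the $s_{i}$ as functions, and Lemma~\ref{lem:family} gives
\[
    \sum_{i} (\sigma_{i} \circ p) \cdot (s_{i} \circ F) = 0
\]
in a neighborhood of $y$ in $\Ccal$.
Differentiating along $\xi$ and using $dF(\xi) = 0$, we find
\[
    \sum_{i} d\sigma_{i}(dp(\xi)) \cdot s_{i}(F(y)) = 0.
\]
The left-hand side is the image of $\xi$ under \eqref{eq:composition}, so the claim holds.
Lemma~\ref{lem:pencil} now applies to $F|_{C_{u}}$ with $r = d-1$, and yields
\begin{equation} \label{eq:upper}
    \deg K \le -(m-d+2)e.
\end{equation}

From \eqref{eq:lower} and \eqref{eq:upper}, we conclude that
\[
    2g-2 \ge (m-2d+1)e \ge (m-2n+1)e. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:free}]
By Lemma~\ref{lem:adjoint}, $N := \omega_{X} \otimes A^{\otimes (n+1)}$ is globally generated.
For $m \ge 3n+1$, we have $\omega_{X} \otimes A^{\otimes m} \simeq N \otimes A^{\otimes m'}$ with $m' := m-n-1 \ge 2n$.
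By Theorem~\ref{thm:bound}, a very general member $S$ of this linear system satisfies Definition~\ref{defn:hyp} with $H = A|_{S}$ and $\epsilon = 1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:conj} and \ref{thm:spherical}]
On a projective spherical variety, nef line bundles, and in particular ample ones, are globally generated by Theorem~\ref{thm:Brion}.
Hence Theorem~\ref{thm:conj} is a case of Corollary~\ref{coro:free}.
Likewise, Theorem~\ref{thm:spherical} follows from Theorem~\ref{thm:bound}, with $H = A|_{S}$ and $\epsilon = m-2n+1 > 0$.
\end{proof}

\end{document}
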